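\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Optimal Field Sizes for Reed--Solomon Insdel Codes of Every Dimension: List Decoding and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Con, Shpilka, and Tamo proved that $q=\Theta(n^3)$ is the smallest field size over which an $[n,2]_q$ Reed--Solomon (RS) code corrects $n-3$ insertions and deletions (insdel errors). We prove tight bounds in every dimension $k$ for two versions of this problem.

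The first is decoding with a constant list size. For all fixed $N>k\ge2$ we construct explicit $[n,k]_q$ RS-codes that are list decodable from $n-N$ insdel errors with $q=O(n^{N/(N-k)})$. This is optimal up to a constant factor, even among nonlinear codes. For $N=k+1$ it lowers the known bound from $O(n^{k(k+1)})$ to $\Theta(n^{k+1})$.

The second is unique decoding when the adversary may also permute the codeword. We show that a code attaining the half-Singleton bound in this model needs $q=n^{\Omega(k)}$ when $k\le n^{1-\Omega(1)}$, which matches the known $n^{O(k)}$ upper bound, and that at constant rate an RS-code needs $q=2^{\Omega(n)}$. We also determine, up to a constant factor, how the exponent decreases as one moves away from the bound.
\end{abstract}
\thispagestyle{empty}
\newpage

\section{Introduction}

A channel that inserts and deletes symbols hides the position that each surviving symbol came from. For instance, a receiver who gets $101$ after the transmission of $11001$ cannot tell which of the first two symbols arrived. Errors of this kind (insdel errors) occur whenever sender and receiver lose synchronization, and they are a basic source of noise in DNA storage; see the survey \cite{HS21}.

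Reed--Solomon codes are a natural test case for this model. Any $k$ symbols determine a codeword of dimension $k$ when their positions are known, and one would like to know what it costs not to know them. Part of the cost is paid in symbols. By the half-Singleton bound \cite{CGHL23}, a linear code needs $2k-1$ surviving symbols for unique decoding, and there are Reed--Solomon codes for which this many suffice \cite{CST23}. If a short list of candidates is acceptable, then $k+1$ symbols suffice \cite{Li26}. The rest of the cost is paid in the size of the field, and this part is poorly understood. Con, Shpilka, and Tamo \cite{CST24} asked for the smallest field over which the half-Singleton bound is attained, and showed that the answer is $\Theta(n^3)$ for $k=2$. To our knowledge, no matching bounds were known in higher dimension, for either unique or list decoding.

In this paper we determine the optimal field size for list decoding, for every fixed dimension and every fixed number of surviving symbols. For unique decoding we determine the order of the exponent, provided that the adversary may also reorder the symbols, an attack that the codes of \cite{CST24} withstand \cite{Con25}. We do not settle the question of \cite{CST24} in its original form, with unique decoding and no reordering. Proposition~\ref{prop:move} shows that over binary fields our lower bound misses it by the position of a single symbol.

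\subsection{Basic definitions and notation}

We write $[n]=\{1,\dots,n\}$. An $[n,k]_q$ code is a $k$-dimensional subspace of $\Fq^n$. It is \emph{MDS} if its restriction to any $k$ coordinates is a bijection onto $\Fq^k$. Given distinct $\alpha_1,\dots,\alpha_n\in\Fq$, the $[n,k]_q$ \emph{RS-code} with these evaluation points consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\Fq[x]$ and $\deg f<k$. It is MDS, and $q\ge n$.

An \emph{insdel error} removes one symbol of a word, or adds one symbol at any place.

\begin{defi}
A code is \emph{$(t,L)$-list decodable} if every word can be reached from at most $L$ codewords by at most $t$ insdel errors. It is so \emph{under permutations} if this remains true when the symbols of the codeword may first be permuted arbitrarily. When $L=1$ we say that the code \emph{corrects} $t$ insdel errors.
\end{defi}

Throughout, the number of errors is $t=n-N$, so that at least $N$ symbols survive. Two words $c,c'$ \emph{share $N$ symbols} if there are $N$-tuples of positions $I,J$, each with distinct entries, such that $c_{I_i}=c'_{J_i}$ for all $i\in[N]$. The tuples need not be increasing.

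\subsection{Related work}

\paragraph{Unique decoding.}
Con, Shpilka, and Tamo \cite{CST23} showed that RS-codes correct $n-2k+1$ insdel errors over fields of size $n^{O(k)}$, and that $q=\Omega_k(n^{(2k-1)/(k-1)})$ is necessary. They met the lower bound for $k=2$ in \cite{CST24}; see \cite{QZLL26} for refinements. Con, Guo, Li, and Zhang \cite{CGLZ25} proved that fields of linear size suffice if $\varepsilon n$ more symbols survive, and asked for lower bounds that apply to all linear codes.

\paragraph{List decoding.}
Verma, Hollanti, and Tajeddine \cite{VHT26} extended the half-Singleton bound to lists. For fixed $k$, Li \cite{Li26} showed that $k$ surviving symbols always allow lists of size $\Theta(n^k)$, whereas $k+1$ symbols give lists of constant size for suitable RS-codes with $q=O(n^{k(k+1)})$.

\paragraph{Permutations.}
Con \cite{Con25} introduced the model with permutations in order to make Shamir's secret sharing anonymous, and proved that the half-Singleton bound is still attained with $q=n^{O(k)}$. At constant rate, Zhang, Sun, Zhang, and Ge \cite{ZSZG26} obtained polynomial field size with $\varepsilon n$ more symbols. They also proved the lower bound $q=\Omega(n^{N/(N-k)})$, whose exponent is at most $2$ when $N\ge2k$. Table~\ref{tab:results} compares these results with ours.

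\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Decoding & Symbols $N$ & Field size & Work\\
\hline
unique, $k=2$ & $3$ & $\Theta(n^3)$ & \cite{CST23,CST24}\\
\hline
constant list & $k+1$ & $O(n^{k(k+1)})$ & \cite{Li26}\\
constant list & any $N>k$ & $\Theta(n^{N/(N-k)})$ & This work\\
\hline
unique, permutations & $2k-1$ & $\Omega(n^{2+1/(k-1)})$, $n^{O(k)}$ & \cite{CST23,Con25}\\
unique, permutations & any $N\ge 2k-1$ & $n^{\Theta(N/(N-2k+2))}$ & This work\\
\hline
\end{tabular}
\caption{Field sizes of $[n,k]_q$ RS-codes for $n-N$ insdel errors, with $k$ and $N$ fixed. The constants hidden in the exponents are absolute.}
\label{tab:results}
\end{table}

\subsection{Our results}

Our first theorem resolves the field size for list decoding. The implied constants depend on the fixed parameters only.

\begin{restatable}{thm}{listThm}\label{thm:list}
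Fix integers $N>k\ge2$ and a prime $p$. For every $n\ge N$ there is an explicit $[n,k]_q$ RS-code of characteristic $p$, with
\[
q=O\big(n^{N/(N-k)}\big),
\]
that is $(n-N,N^{5N^2})$-list decodable, even under permutations. Conversely, for every fixed $L$, an $(n-N,L)$-list decodable code of length $n$ with $q^k$ codewords over an alphabet of size $q\ge2L$, linear or not, has $q=\Omega(n^{N/(N-k)})$.
\end{restatable}

The evaluation points are values of one polynomial, which depends only on $k,N,p$ and serves all lengths. They are computed deterministically in time polynomial in $n$, and may be placed in any order.

\begin{remark}
For $N=2k-1$ the exponent is $(2k-1)/(k-1)$. Thus the lower bound of \cite{CST23} is attained in every dimension once constant lists are allowed, and improving its exponent requires an argument that distinguishes one codeword from a constant number of them.
\end{remark}

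Our second theorem gives such an argument in the presence of permutations.

\begin{restatable}{thm}{exactThm}\label{thm:exact}
Let $k\ge2$, $n\ge2k$, and $\rho=\lfloor\frac12\min\{k,n-2k+2\}\rfloor$. If an $[n,k]_q$ MDS code corrects $n-2k+1$ insdel errors under permutations, then
\[
q\ge\binom{n-k+2}{\rho}^{1/2}.
\]
For $n\ge3k-1$ the same holds for every $[n,k]_q$ linear code.
\end{restatable}

For $n\ge3k$ this gives $q\ge(n/k)^{(k-1)/4}$. At every constant rate below $1/2$ it gives $q=2^{\Omega(n)}$ for RS-codes, so the exponential fields of \cite{Con25} cannot be avoided. Together, the two theorems show that with $2k-1$ unordered symbols a constant list needs a field of size at most cubic in $n$, whereas a list of size one needs $n^{\Theta(k)}$.

The same idea describes the tradeoff away from the half-Singleton bound. For $k\ge2$ and $2k-1\le N\le n$, let $q^*(n,k,N)$ be the least $q$ for which some $[n,k]_q$ RS-code corrects $n-N$ insdel errors under permutations.

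\begin{restatable}{thm}{tradeThm}\label{thm:trade}
For all sufficiently large $n$,
\[
q^*(n,k,N)=n^{\Theta(N/(N-2k+2))}
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $k\le n^{1-\eta}$ for a fixed $\eta>0$. The implied constants depend only on $\eta$.
\item[(b)] $k=\lfloor Rn\rfloor$ and $N=2k+\lfloor\varepsilon n\rfloor$ for fixed $R,\varepsilon>0$ with $2R+\varepsilon<1$. The exponent is then $\Theta(1/\varepsilon)$, with constants depending only on $R$.
\end{enumerate}
\end{restatable}

\begin{remark}
The construction adapts the random algebraic method of Bukh \cite{Buk15}, which Sudakov and Tomon \cite{ST24} used for evasive sets; we count dimensions in place of moments. Splitting an equation over an extension field into several equations is the mechanism of norm graphs \cite{KRS96} and of \cite{CST24}. The lower bounds build on the partial-sum argument behind the half-Singleton bound \cite{CGHL23}, and on Con's observation \cite{Con25} that the difference of two codewords sums to zero along a cycle of shared symbols. We use a converse of that observation. Our use of the pigeonhole principle is in the spirit of the lower bound for higher order MDS codes in \cite{BDG24}.
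\end{remark}

\subsection{An algebraic condition}

Let $\F$ be a field, $N>k$, and $\beta,y\in\F^N$. We say that $\beta$ \emph{fits} $y$ if its coordinates are distinct and some polynomial $f$ of degree less than $k$ satisfies $f(\beta_t)=y_t$ for all $t\in[N]$. For $\beta$ with distinct coordinates, this means that all $(k+1)\times(k+1)$ minors of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
1&\beta_1&\cdots&\beta_1^{k-1}&y_1\\
\vdots&\vdots&&\vdots&\vdots\\
1&\beta_N&\cdots&\beta_N^{k-1}&y_N
\end{pmatrix}
\end{equation}
vanish. We call $y$ \emph{nonconstant} if its coordinates are not all equal.

\begin{prop}\label{prop:cond}
Let $k<N\le n$.
\begin{enumerate}
\item[(i)] Let $S\subseteq\Fq$ and $L_0\ge1$. If every nonconstant $y\in\Fq^N$ is fitted by at most $L_0$ tuples in $S^N$, then every $[n,k]_q$ RS-code with evaluation points in $S$ is $(n-N,2^NL_0)$-list decodable under permutations.
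\item[(ii)] A code of length $n$ corrects $n-N$ insdel errors under permutations if and only if no two distinct codewords share $N$ symbols.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose a word $z$ of length $m$ arises from a permuted codeword by $a$ deletions and $b$ insertions, where $a+b\le n-N$. Then $m=n-a+b\ge N$ and $2(n-a)\ge m+N$. Hence at least $m'=\lceil(m+N)/2\rceil$ positions of $z$ hold symbols coming from distinct positions of the codeword.

For (i), call a codeword consistent with a set of $N$ positions of $z$ if it shares $N$ symbols with the restriction $y$ of $z$ to that set. If $y$ is nonconstant there are at most $L_0$ such codewords, since a fitting tuple determines the polynomial. If $y$ is constant there is only one, since $N>k$. Every codeword that can reach $z$ is consistent with at least $\binom{m'}{N}$ sets. Since $m-i\le2(m'-i)$ for $0\le i<N$, the list has size at most $L_0\binom mN/\binom{m'}N\le2^NL_0$.

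For (ii), two sets of $m'$ positions of $z$ have at least $N$ positions in common, so two codewords that reach $z$ share $N$ symbols. Conversely, two codewords that share $N$ symbols reach a common word by a permutation and $n-N$ deletions.
\end{proof}

\section{Explicit construction for every $k$ with optimal field size}

We begin by recalling the statement to be proved.

\listThm*

Put $s=N-k$. Our evaluation points will have the form $\varphi(x)\in\F_{Q^N}$, where $x\in\F_Q^s$ and $\varphi$ is a polynomial. A tuple of $N$ such points is described by $sN$ unknowns. Fitting a given word imposes $s$ equations, each of which has $N$ Galois conjugates, so there are as many equations as unknowns. We first show that for generic polynomials this system has finitely many solutions for \emph{all} nonconstant words at once. We then pass to finite fields.

Let $\K$ be the algebraic closure of $\F_p$. We use two standard facts; see, for example, \cite{Hei83,Sha13}.
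\begin{enumerate}
\item[(F1)] Let $\pi$ be a polynomial map on a constructible set $U$ over $\K$. Then $\pi(U)$ is constructible and $\dim\pi(U)\le\dim U$. If all fibers have dimension at most $e$, then $\dim U\le\dim\pi(U)+e$. The points whose fiber has dimension at least $e$ lie in a closed set of dimension at most $\dim U-e$.
\item[(F2)] (B\'ezout's inequality.) Let $V\subseteq\K^m$ be the common zero set of polynomials of degree at most $D$. The degrees of its irreducible components sum to at most $D^m$. In particular, $V$ has at most $D^m$ isolated points, and at most $D^mq^{\dim V}$ points in $\Fq^m$.
\end{enumerate}

\subsection{Generic polynomials}

\begin{lemma}\label{lem:dim}
Let $y\in\K^N$ be nonconstant, let $T\subseteq[N]$ have size $j$, and fix the coordinates $\beta_t$ for $t\notin T$. The set of completions $\beta\in\K^N$ that fit $y$ has dimension at most $j-\min\{j,s\}$.
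\end{lemma}

\begin{proof}
We may assume that the $N-j$ fixed coordinates are distinct, as otherwise the set is empty. The polynomials $f$ of degree less than $k$ with $f(\beta_t)=y_t$ for all $t\notin T$ form an affine space, possibly empty, of dimension at most
\[
\max\{0,k-(N-j)\}=j-\min\{j,s\}.
\]
Consider the pairs $(f,\beta)$ in which $f$ witnesses that a completion $\beta$ fits $y$. Such an $f$ is nonconstant because $y$ is, so it occurs with finitely many $\beta$. The lemma follows from (F1).
\end{proof}

Set $u=2N^2$ and $d=uN$, and let $\cP$ be the space of polynomials over $\K$ in $s$ variables of degree at most $d$. Let $\Phi=(\varphi_0,\dots,\varphi_{N-1})\in\cP^N$, and let $Y=(y^0,\dots,y^{N-1})$ be a tuple of nonconstant vectors in $\K^N$. Define
\[
X(\Phi,Y)=\big\{(x_1,\dots,x_N)\in(\K^s)^N:\ (\varphi_i(x_1),\dots,\varphi_i(x_N))\text{ fits }y^i\text{ for every }i\big\}.
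\]
This is an open subset of the closed set defined by the minors of the $N$ corresponding matrices \eqref{eq:matrix}. Call $\Phi$ \emph{good} if every $\varphi_i$ is nonconstant and $X(\Phi,Y)$ is finite for every such $Y$.

\begin{prop}\label{prop:generic}
There is a nonzero polynomial $\Delta$ in the coefficients of $\Phi$ such that $\Phi$ is good whenever $\Delta(\Phi)\ne0$.
\end{prop}

\begin{proof}
Fix a nonempty $T\subseteq[N]$, and put $j=|T|$ and $M=N-j+uj$. Let $\cZ_T$ be the constructible set of tuples $(\Phi,Y,x^1,\dots,x^u)$ such that
\begin{itemize}
\item $x^1,\dots,x^u$ belong to $X(\Phi,Y)$ and agree in all coordinates $t\notin T$;
\item the $M$ points $x^1_t$ ($t\notin T$) and $x^a_t$ ($t\in T$, $a\in[u]$) of $\K^s$ are pairwise distinct.
\end{itemize}

We first bound $\dim\cZ_T$. The data $(Y,x^1,\dots,x^u)$ range over a set of dimension at most $N^2+sM$. Fix these data. Since $M\le d$, evaluation at the $M$ distinct points is a surjective linear map $\cP\to\K^M$. Once the $N-j$ values of $\varphi_i$ at the common points are chosen, Lemma~\ref{lem:dim} confines each of the $u$ remaining groups of $j$ values to a set of codimension at least $\min\{j,s\}$. Thus each of the $N$ polynomials $\varphi_i$ lies in a subset of $\cP$ of codimension at least $u\min\{j,s\}$. Since $j,s\le N$, we have $sj\le N\min\{j,s\}$, and therefore
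\begin{align*}
\dim\cZ_T&\le N^2+s(N-j)+usj+\dim\cP^N-uN\min\{j,s\}\\
&\le\dim\cP^N+N^2+sN<\dim\cP^N+u.
\end{align*}
By (F1), the tuples $\Phi$ over which $\cZ_T$ has a fiber of dimension at least $u$ lie in a proper closed subset $E_T\subset\cP^N$.

Now suppose that $X(\Phi,Y)$ is infinite. Then it contains an irreducible locally closed curve $\Gamma$. Let $T\ne\emptyset$ be the set of $t$ for which the map $x_t\colon\Gamma\to\K^s$ is nonconstant; these maps have finite fibers. The $N$ coordinates of any point of $\Gamma$ are distinct, because their images under $\varphi_0$ are. For $a\ne b$ and $t,t'\in T$, the equation $x^a_t=x^b_{t'}$ defines a proper closed subset of the irreducible variety $\Gamma^u$. Hence $(\Phi,Y,x^1,\dots,x^u)\in\cZ_T$ for all $(x^1,\dots,x^u)$ in a dense open subset of $\Gamma^u$. The fiber over $\Phi$ thus has dimension at least $u$, so $\Phi\in E_T$.

It suffices to take a nonzero $\Delta$ that vanishes on the finitely many sets $E_T$ and on the $N$ proper subspaces on which some $\varphi_i$ is constant.
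\end{proof}

\begin{lemma}\label{lem:bezout}
If $\Phi$ is good, then $|X(\Phi,Y)|\le N^{5sN}$ for every $Y$, and each fiber of the map $\Phi\colon\K^s\to\K^N$ has at most $d^s$ points.
\end{lemma}

\begin{proof}
The minors defining $X(\Phi,Y)$ are polynomials in $sN$ variables of degree at most $d\binom k2\le N^5$. A finite open subset of their zero set consists of isolated points, so (F2) gives the first claim.

For the second, let $x_1\in\K^s$. As the $\varphi_i$ are nonconstant, there are $x_2,\dots,x_N$ such that each vector $y^i=(\varphi_i(x_1),\dots,\varphi_i(x_N))$ has distinct coordinates. This vector fits itself, since $k\ge2$. Hence $(x,x_2,\dots,x_N)\in X(\Phi,Y)$ whenever $\Phi(x)=\Phi(x_1)$. The fiber of $x_1$ is therefore finite, and (F2) bounds its size by $d^s$.
\end{proof}

\subsection{The evaluation points}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $w$ be a power of $p$ larger than $\deg\Delta$. For the coefficient vector $c$ of a polynomial in $\cP$, let $c^w$ denote its coordinatewise $w$th power. By uniqueness of base-$w$ expansions,
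\[
\Delta\big(c,c^w,\dots,c^{w^{N-1}}\big)
\]
is a nonzero polynomial in the entries of $c$, of degree less than $w^N$ in each. It is therefore nonzero at some vector $c$ with entries in $\F_{w^N}$. Let $\varphi_i$ have coefficient vector $c^{w^i}$, and put $\varphi=\varphi_0$. The tuple $\Phi=(\varphi_0,\dots,\varphi_{N-1})$ is good, and it does not depend on $n$.

Given $n$, let $Q$ be the least number of the form $w^{1+Nv}$, with $v\ge0$ an integer, that is at least $dn^{1/s}$. Put
\[
q=Q^N,\qquad S=\varphi(\F_Q^s)\subseteq\Fq.
\]
Here $\Fq$ contains both $\F_Q$ and $\F_{w^N}$. Since $Q\le w^Ndn^{1/s}$, we have $q=O(n^{N/s})$. The maps $a\mapsto a^Q$ and $a\mapsto a^w$ agree on $\F_{w^N}$, so
\begin{equation}\label{eq:frob}
\varphi(x)^{Q^i}=\varphi_i(x)\qquad\text{for all }x\in\F_Q^s\text{ and }0\le i<N.
\end{equation}
In particular $\varphi(x)$ determines $\Phi(x)$ for $x\in\F_Q^s$, and Lemma~\ref{lem:bezout} gives $|S|\ge(Q/d)^s\ge n$. Take any $n$ elements of $S$ as the evaluation points. They are found by $Q^s=O(n)$ evaluations of $\varphi$.

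Let $y\in\Fq^N$ be nonconstant, and let $y^i$ be its coordinatewise $Q^i$th power, which is also nonconstant. Suppose $\beta\in S^N$ fits $y$, and write $\beta_t=\varphi(x_t)$ with $x_t\in\F_Q^s$. Field automorphisms preserve fitting, so \eqref{eq:frob} shows that $(x_1,\dots,x_N)\in X(\Phi,Y)$. Thus at most $N^{5sN}$ tuples in $S^N$ fit $y$. By Proposition~\ref{prop:cond}(i), the list size is at most $2^NN^{5sN}\le N^{5N^2}$.

For the converse, let $\cC$ be an $(n-N,L)$-list decodable code with $q^k$ codewords, where $q\ge2L$. By considering the $q$ constant words of length $N$, we see that at most $Lq\le q^k/2$ codewords contain some symbol $N$ times. In any other codeword, a given word of length $N$ occurs as a subsequence in at most $N^N$ ways. Such a codeword therefore has at least $\binom nN/N^N$ distinct subsequences of length $N$. Each of the $q^N$ words of this length is a subsequence of at most $L$ codewords, so
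\[
\frac{q^k}{2}\cdot\frac{\binom nN}{N^N}\le Lq^N.
\]
This gives $q^{N-k}=\Omega(n^N)$, as required.
\end{proof}

\begin{remark}
The polynomial $\varphi$ can be computed from $k,N,p$. By Lemma~\ref{lem:bezout}, being good is a first-order statement over $\K$, hence decidable, and one can search through $w$ and $c$ until a good tuple appears. This search does not involve $n$.
\end{remark}

\section{Unique decoding under permutations}

In this section we regard codewords as functions on $[n]$. A nonempty set $A\subseteq[n]$ is a \emph{zero-sum set} of $h$ if $\sum_{a\in A}h(a)=0$. All our lower bounds come from the next lemma. It says that for producing shared symbols, a zero-sum set of a codeword is as useful as a zero. A nonzero codeword of an MDS code has fewer than $k$ zeros, but over a small field it can have many disjoint zero-sum sets.

\begin{lemma}\label{lem:cycles}
Let $\cC$ be an $[n,k]_q$ MDS code, let $h\in\cC$ be nonzero, and let $c\ge1$. Let $Z,A_1,\dots,A_c,B\subseteq[n]$ be pairwise disjoint. Suppose that $h$ vanishes on $Z$, that each $A_i$ is a zero-sum set of $h$, and that
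\[
|A_1|+\dots+|A_c|\le k\le|B|.
\]
Then there is $g\in\cC$ such that $g$ and $f=g+h$ share $|Z|+c+k-1$ symbols.
\end{lemma}

\begin{proof}
For $a\in A_i$, let $a^+$ be the next element of $A_i$ in increasing cyclic order. Since $h$ sums to zero on each $A_i$, its partial sums give a solution $g$, defined on $\bigcup_iA_i$, of
\begin{equation}\label{eq:cycle}
g(a^+)=g(a)+h(a)\qquad\text{for all }a\in A_1\cup\dots\cup A_c.
\end{equation}
At most $k$ positions are involved, so this solution extends to a codeword $g_0$. Let $W$ be the space of codewords that are constant on each $A_i$. Every $g\in g_0+W$ satisfies \eqref{eq:cycle}, and by the MDS property
\[
\ell:=\dim W=k-\sum_{i=1}^c(|A_i|-1)\ge1.
\]
Restriction to $B$ is injective on $W$, because $|B|\ge k$. Hence there are $b_1<\dots<b_\ell$ in $B$ on which the elements of $W$ take every possible vector of values. Choose $g\in g_0+W$ with
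\[
g(b_{j+1})=g(b_j)+h(b_j)\qquad\text{for }1\le j<\ell.
\]
Then $f(z)=g(z)$ for $z\in Z$, $f(a)=g(a^+)$ for $a\in\bigcup_iA_i$, and $f(b_j)=g(b_{j+1})$ for $j<\ell$. These equalities use each position of $f$, and each position of $g$, at most once. Their number is $|Z|+\sum_i|A_i|+\ell-1=|Z|+c+k-1$.
\end{proof}

\subsection{Codes attaining the half-Singleton bound}

\exactThm*

\begin{proof}
Let $\cC$ be MDS and suppose that $q^2<\binom{n-k+2}{\rho}$. Put $Z=[k-2]$, and let $h_1,h_2$ be a basis of the space $H$ of codewords vanishing on $Z$. Label each $\rho$-element set $A\subseteq[n]\setminus Z$ by
\begin{equation}\label{eq:label}
\sigma(A)=\Big(\sum_{a\in A}h_1(a),\ \sum_{a\in A}h_2(a)\Big)\in\Fq^2.
\end{equation}
Two distinct sets get the same label. Removing their intersection leaves disjoint nonempty sets $A_1,A_2$, of size at most $\rho$, on which every $h\in H$ has equal sums. As $\dim H=2$, some nonzero $h\in H$ sums to zero on $A_1$, and hence also on $A_2$. We have $|A_1|+|A_2|\le k$, and at least $n-k+2-2\rho\ge k$ positions remain for $B$. By Lemma~\ref{lem:cycles}, two distinct codewords share $(k-2)+2+k-1=2k-1$ symbols. This contradicts Proposition~\ref{prop:cond}(ii).

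It remains to show that for $n\ge3k-1$, a linear code satisfying the hypothesis is MDS. Otherwise some nonzero codeword $h$ vanishes on a set $Z$ of size $k$. The complement of $Z$ has at least $2k-1$ positions. No nonzero codeword vanishes on it, as such a codeword would share $2k-1$ symbols with the zero word. So there are $b_1,\dots,b_k\notin Z$ on which codewords take arbitrary values. Choose a codeword $g$ with $g(b_{j+1})=g(b_j)+h(b_j)$ for $1\le j<k$. Then $g+h$ and $g$ share $k$ symbols on $Z$ and $k-1$ outside it, a contradiction.
\end{proof}

In characteristic $2$, very little reordering is needed.

\begin{prop}\label{prop:move}
Let $\cC$ be an $[n,k]_q$ MDS code with $q$ even and $n\ge2k$. Suppose that $q<\binom{n-2k+1}{\rho}$ for some $\rho\le k/2$. Then two distinct codewords have subsequences of length $2k-1$ that become equal after at most one symbol is moved.
\end{prop}

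\begin{proof}
Let $Z$ consist of the first $k-1$ positions and $B$ of the last $k$, and let $h$ be a nonzero codeword vanishing on $Z$. Among the $n-2k+1$ middle positions there are two distinct $\rho$-element sets on which $h$ has the same sum. Their symmetric difference $A_1$ is a zero-sum set of size at most $k$. Take $f,g$ and $b_1<\dots<b_\ell$ from the proof of Lemma~\ref{lem:cycles}. Compare the subsequence of $f$ on $Z\cup A_1\cup\{b_1,\dots,b_{\ell-1}\}$ with that of $g$ on $Z\cup A_1\cup\{b_2,\dots,b_\ell\}$. Both have length $2k-1$, and they agree except that the block indexed by $A_1$ is rotated by one place.
\end{proof}

\subsection{Codes near the half-Singleton bound}

We need three known results.
\begin{enumerate}
\item[(K1)] (Con \cite{Con25}; see the statements on $\mathbf V$- and $\mathbf A$-matrices in \cite{ZSZG26}.) Suppose that $\Fq$ has characteristic greater than $2k-1$, and let $I,J\in[n]^{2k-1}$ each have distinct entries. There is a nonzero polynomial $P_{I,J}$ over $\Fq$ of degree at most $k^2$, in the variables indexed by $I\cup J$, with the following property. If $P_{I,J}(\alpha)\ne0$, and $f,g$ have degree less than $k$ and satisfy $f(\alpha_{I_i})=g(\alpha_{J_i})$ for all $i$, then $f=g$.
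\item[(K2)] (The sunflower lemma \cite{ALWZ21,BCW21}.) There is an absolute constant $C$ such that for $c,\rho\ge2$, every family of at least $(Cc\log\rho)^\rho$ sets of size $\rho$ contains $c$ sets whose pairwise intersections all coincide.
\item[(K3)] (Pippenger's theorem; see \cite{PS89}.) Fix $\rho$. If a $\rho$-uniform hypergraph on $m\to\infty$ vertices has all degrees $(1+o(1))D$, where $D>0$, and every pair of vertices lies in $o(D)$ edges, then it has a matching covering $(1-o(1))m$ vertices.
\end{enumerate}

\tradeThm*

\begin{proof}
Put $r=N-2k+2\ge1$.

\emph{The upper bound.} This is a geometric form of the amplification argument of \cite{CGLZ25,ZSZG26}. By Bertrand's postulate there is a prime $q$ with $n^{14N/r}<q\le n^{15N/r}$. Choose $\alpha\in\Fq^n$ uniformly at random. Fix $I,J\in[n]^N$, each with distinct entries, and let $V=I\cup J$. Call $\alpha$ bad for $(I,J)$ if two distinct polynomials $f,g$ of degree less than $k$ satisfy $f(\alpha_{I_i})=g(\alpha_{J_i})$ for all $i$.

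Let $v=\lfloor(r-1)/2\rfloor$. A set $U\subseteq V$ of size $v$ meets at most $2v\le r-1$ of the pairs $(I_i,J_i)$, so at least $2k-1$ pairs avoid it. By (K1), some nonzero polynomial $P_U$ of degree at most $k^2$, in the variables indexed by $V\setminus U$, vanishes at every bad $\alpha$. The common zero set of all the $P_U$ in $\overline{\F}_q^{\,V}$ has codimension at least $v+1\ge r/2$. Indeed, on a component of codimension at most $v$, the coordinates in some set $V\setminus U$ would be algebraically independent. By (F2), $\alpha$ is bad for $(I,J)$ with probability at most $k^{4N}q^{-r/2}$.

The probability that $\alpha$ has a repeated coordinate or is bad for some $(I,J)$ is thus at most $n^2/q+n^{6N}q^{-r/2}<1$. By Proposition~\ref{prop:cond}(ii), $q^*(n,k,N)\le n^{15N/r}$.

For the lower bounds, consider an $[n,k]_q$ RS-code in which no two distinct codewords share $N$ symbols.

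\emph{The lower bound in case (a).} Let $\rho=\lfloor k/(r+1)\rfloor$. Then
\[
\frac Nr=1+\frac{2k-2}{r}\le1+\frac{4k}{r+1}\le5+4\rho.
\]
If $\rho\le1$, the bound $q\ge n$ suffices. Otherwise $N/r\le7\rho$, and we use $Z=[k-2]$, the space $H$, and the labels \eqref{eq:label}. Suppose that $r+1$ sets with the same label have all pairwise intersections equal. Removing the common part leaves $r+1$ disjoint nonempty sets, of total size at most $k$, on which every $h\in H$ has equal sums. Some nonzero $h\in H$ sums to zero on all of them. Since $n\ge3k$ for large $n$, Lemma~\ref{lem:cycles} applies and gives $(k-2)+(r+1)+k-1=N$ shared symbols, which is impossible.

By (K2), each label is therefore used fewer than $(C(r+1)\log\rho)^\rho$ times. Using $\binom{n-k+2}{\rho}\ge(n/2\rho)^\rho$ and $(r+1)\rho\le k$, we get for large $n$
\[
q^2\ge\Big(\frac{n}{2Ck\log k}\Big)^{\rho}\ge n^{\eta\rho/2}\ge n^{\eta N/(14r)}.
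\]

\emph{The lower bound in case (b).} Let $\mu=\min\{R,1-2R\}$ and $\rho=\lfloor\mu/(2\varepsilon)\rfloor$. We show that $q\ge n^{\rho-5}$. Together with $q\ge n$, this gives $q\ge n^{\mu/(14\varepsilon)}$, because $\max\{1,x-6\}\ge x/7$.

Suppose that $q<n^{\rho-5}$, so that $\rho>6$. Let $Z=[k-2\rho]$, and let $h$ be a uniformly random codeword vanishing on $Z$. Its values at any $2\rho$ of the other $m=n-k+2\rho$ positions are independent and uniform. The indicator vectors of two distinct $\rho$-element sets are linearly independent. Hence the events that the $\rho$-element subsets of $[n]\setminus Z$ are zero-sum sets are pairwise independent, each with probability $1/q$.

For $U\subseteq[n]\setminus Z$ of size $1$ or $2$, let $X_U$ count the zero-sum sets of this kind that contain $U$. Its mean is $\binom{m-|U|}{\rho-|U|}/q=\Omega(n^3)$, and its variance is at most its mean. By Chebyshev's inequality, $X_U$ deviates from its mean by more than an $n^{-1/4}$ fraction with probability $O(n^{-5/2})$. There are $O(n^2)$ sets $U$, so we can fix $h$ for which no such deviation occurs. This $h$ is nonzero, since for $h=0$ each $X_U$ is $q$ times its mean.

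The zero-sum sets now form a hypergraph as in (K3), with $D=\binom{m-1}{\rho-1}/q$. Since $\min\{k,m-k\}\le m/2$, for large $n$ we can choose
\[
c=\big\lfloor\min\{k,m-k\}/\rho\big\rfloor\ge2\varepsilon n-O(1)
\]
disjoint zero-sum sets. They occupy at most $k$ positions and leave at least $k$ positions outside $Z$ unused. By Lemma~\ref{lem:cycles}, two distinct codewords share $2k-2\rho+c-1\ge N$ symbols, a contradiction.
\end{proof}

\begin{remark}
Each zero-sum set in Lemma~\ref{lem:cycles} gains one shared symbol by closing a cycle, and the closing equality is exactly the one that an order-preserving matching must discard. Our lower bounds therefore do not apply to insdel errors alone. In that model, the smallest field attaining the half-Singleton bound remains unknown for $k\ge3$. We conjecture that it also has size $n^{\Theta(k)}$.
\end{remark}

\begin{thebibliography}{CGHL23}

\bibitem[ALWZ21]{ALWZ21}
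R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 194(3):795--815, 2021.

\bibitem[BCW21]{BCW21}
T.~Bell, S.~Chueluecha, and L.~Warnke. Note on sunflowers. \emph{Discrete Math.}, 344(7):112367, 2021.

\bibitem[BDG24]{BDG24}
J.~Brakensiek, M.~Dhar, and S.~Gopi. Improved field size bounds for higher order MDS codes. \emph{IEEE Trans. Inf. Theory}, 70(10):6950--6960, 2024.

\bibitem[Buk15]{Buk15}
B.~Bukh. Random algebraic construction of extremal graphs. \emph{Bull. Lond. Math. Soc.}, 47(6):939--945, 2015.

\bibitem[CGHL23]{CGHL23}
K.~Cheng, V.~Guruswami, B.~Haeupler, and X.~Li. Efficient linear and affine codes for correcting insertions/deletions. \emph{SIAM J. Discrete Math.}, 37(2):748--778, 2023.

\bibitem[CGLZ25]{CGLZ25}
R.~Con, Z.~Guo, R.~Li, and Z.~Zhang. Random Reed--Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets. In \emph{ICALP}, 60:1--60:21, 2025.

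\bibitem[Con25]{Con25}
R.~Con. Anonymous Shamir's secret sharing via Reed--Solomon codes against permutations, insertions, and deletions. \emph{IEEE Trans. Inf. Theory}, 2025.

\bibitem[CST23]{CST23}
R.~Con, A.~Shpilka, and I.~Tamo. Reed Solomon codes against adversarial insertions and deletions. \emph{IEEE Trans. Inf. Theory}, 69(5):2991--3000, 2023. Corrections in 71(4):3250--3251, 2025.

\bibitem[CST24]{CST24}
R.~Con, A.~Shpilka, and I.~Tamo. Optimal two-dimensional Reed--Solomon codes correcting insertions and deletions. \emph{IEEE Trans. Inf. Theory}, 70(7):5012--5016, 2024.

\bibitem[Hei83]{Hei83}
J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24(3):239--277, 1983.

\bibitem[HS21]{HS21}
B.~Haeupler and A.~Shahrasbi. Synchronization strings and codes for insertions and deletions---a survey. \emph{IEEE Trans. Inf. Theory}, 67(6):3190--3206, 2021.

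\bibitem[KRS96]{KRS96}
J.~Koll\'ar, L.~R\'onyai, and T.~Szab\'o. Norm-graphs and bipartite Tur\'an numbers. \emph{Combinatorica}, 16(3):399--406, 1996.

\bibitem[Li26]{Li26}
Y.~Li. List decoding Reed--Solomon codes from $k+1$ surviving symbols. arXiv:2612.44944.

\bibitem[PS89]{PS89}
N.~Pippenger and J.~Spencer. Asymptotic behavior of the chromatic index for hypergraphs. \emph{J. Combin. Theory Ser. A}, 51(1):24--42, 1989.

\bibitem[QZLL26]{QZLL26}
R.~Qiu, S.~Zhu, Y.~Li, and S.~Ling. Optimal ordering-free two-dimensional insdel Reed--Solomon codes via cross-ratios. arXiv:2611.21275.

\bibitem[Sha13]{Sha13}
I.~R. Shafarevich. \emph{Basic Algebraic Geometry 1}. Springer, third edition, 2013.

\bibitem[ST24]{ST24}
B.~Sudakov and I.~Tomon. Evasive sets, covering by subspaces, and point-hyperplane incidences. \emph{Discrete Comput. Geom.}, 72, 2024.

\bibitem[VHT26]{VHT26}
N.~Verma, C.~Hollanti, and R.~Tajeddine. A generalized half-Singleton bound for list decoding of insertion/deletion errors. arXiv:2610.23270.

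\bibitem[ZSZG26]{ZSZG26}
Y.~Zhang, Y.~Sun, X.~Zhang, and G.~Ge. Random Reed--Solomon codes correcting permutations, insertions, and deletions over polynomial-size alphabets. arXiv:2606.22344.

\end{thebibliography}

\end{document}
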